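\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\so}{\sigma_0}
\newcommand{\uo}{\mu_0}
\newcommand{\that}{\hat t_n}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{A Short Proof of Uniform Consistency for the Jin--Cai Estimators of the Null Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When many hypotheses are tested at once, the null distribution often has to be learned from the test statistics themselves. Jin and Cai \cite{JC} estimated its mean and variance from the empirical characteristic function at a data-driven frequency. They proved uniform consistency even when a fixed fraction of the effects are non-null.

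We give a short proof of their theorem. It rests on an exact formula for the error of a logarithmic derivative and on one tail bound, and both are proved from first principles. The argument needs two moments instead of three, and the failure probability can be made smaller than any power of $n$. It also extends the strongly mixing case to all values of the tuning parameter, which answers a question in \cite{JC}.
\end{abstract}

\section{Introduction}

In large-scale multiple testing one observes statistics $X_1,\ldots,X_n$, one for each hypothesis, and most of them follow a common null distribution. Procedures such as that of Benjamini and Hochberg \cite{BH} take this distribution as an input. Efron \cite{Efron} showed on microarray data that the theoretical null $N(0,1)$ can fit poorly, and he recommended fitting a normal null $N(\uo,\so^2)$ instead.

The fit is delicate when the proportion of non-null effects stays away from zero. Jin and Cai \cite{JC} handled this case by reading $\uo$ and $\so^2$ off the empirical characteristic function $\varphi_n$ at the first frequency where $|\varphi_n|$ falls to $n^{-\gamma}$. Their main result, Theorems 2.1 and 2.2 in the arXiv version, bounds the errors uniformly over a large parameter class. The proof goes through five lemmas. These involve separate perturbation inequalities for the two estimators, two grid arguments, a moderate deviation theorem, and a case analysis in the number of moments.

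Several later papers develop the method. Cai and Jin \cite{CJ} obtained optimal mean squared errors for the same estimators in a smooth mixture model with four moments, and they identify the random frequency as the reason their analysis is long. Jin, Peng and Wang \cite{JPW} treated a different constraint on the non-null effects, using a deterministic frequency. Kotekal and Gao \cite{KG} found the minimax rates in the homoscedastic model, using different estimators. We know of no other proof of the theorem in \cite{JC}.

Our proof has two steps. First, both estimators are contained in the single complex number $\varphi_n'/\varphi_n$. Its error is a linear expression in the sampling noise divided by $\varphi_n$, and at the chosen frequency the modulus of this denominator is exactly $n^{-\gamma}$. So there are no remainder terms to control. Second, the summands of $\varphi_n$ and $\varphi_n'$ have moduli $1$ and $|X_j|$, and both $1$ and $X_j$ are normal variables. A single exponential moment calculation therefore covers both, with no grid and no truncation of the summands.

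We retain from \cite{JC} the splitting of the error into two components, the factorization of the characteristic function, and the comparison of the two frequencies by the mean value theorem. The use of $\cosh$ of a norm to bound vector sums comes from Pinelis and Sakhanenko \cite{PS} and Pinelis \cite{Pinelis}. Symmetrization and the bounding of a supremum by an integral are standard devices. Related uniform bounds for identically distributed samples are in Neumann and Rei\ss{} \cite{NR}.

Section \ref{sec:main} defines the estimators, states the theorems, and compares them with those of \cite{JC}. Section \ref{sec:proof} derives the main theorems from two lemmas, which are proved in Sections \ref{app:det} and \ref{app:prob}. The rest of the Appendix proves two supplementary results that the main proof does not use. The estimation of the proportion of non-null effects, a separate topic in \cite{JC}, is not considered here.

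\section{Estimating the null distribution}\label{sec:main}

Let $X_j\sim N(\mu_j,\sigma_j^2)$, $1\le j\le n$. They are independent except in Section \ref{sec:dep}. Fix $\uo$ and $\so>0$. Call $j$ non-null if $(\mu_j,\sigma_j)\ne(\uo,\so)$, let $\eps_n$ be the fraction of such $j$, and write $\mathrm{Ave}$ for an average over them (zero if there are none). The class $\Lambda_n=\Lambda_n(q,A;\uo,\so,\eps_0)$ consists of the parameters $(\mu,\sigma)$ with
\[
\eps_n\le\eps_0,\qquad \min_j\sigma_j\ge\so,\qquad
\mathrm{Ave}\bigl\{\bigl(|\mu_j-\uo|+(\sigma_j^2-\so^2)^{1/2}\bigr)^q\bigr\}\le A^q .
\]

\subsection{The estimators of the null parameters}

Put $\varphi_n(t)=n^{-1}\sum_j e^{itX_j}$ and $\varphi=E\varphi_n$. For a differentiable $f$ and $t>0$ with $f(t)\ne0$, the two functionals of \cite{JC} are
\[
\so^2(f;t)=-\frac{\frac{d}{dt}|f(t)|}{t\,|f(t)|},\qquad
\uo(f;t)=\frac{\im\bigl(\overline{f(t)}f'(t)\bigr)}{|f(t)|^2}.
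\]
Equivalently,
\begin{equation}\label{logder}
f'(t)/f(t)=-t\,\so^2(f;t)+i\,\uo(f;t).
\end{equation}
Given $\gamma\in(0,1/2)$, let $\that$ be the first $t\in[0,\log n]$ with $|\varphi_n(t)|=n^{-\gamma}$, and define $t_n$ in the same way from $\varphi$. The estimators and their deterministic counterparts are
\[
\hat\sigma_0^2=\so^2(\varphi_n;\that),\quad \hat\mu_0=\uo(\varphi_n;\that),\qquad
\sigma_*^2=\so^2(\varphi;t_n),\quad \mu_*=\uo(\varphi;t_n).
\]

\subsection{Uniform consistency}

As in \cite{JC}, a sequence is $\bar o(n^{-r})$ if it is $o(n^{-r+\delta})$ for every $\delta>0$. Every probability bound below is a bound on the supremum of that probability over $\Lambda_n$. The existence of $\that$ is part of each conclusion. We begin with the stochastic component of the error.

\begin{thm}\label{thm:1}
Fix $\gamma,\eps_0\in(0,1/2)$, $q\ge2$, $A>0$ and $\kappa>2$. Outside an event of probability $\bar o(n^{-(\kappa^2-4)/8})$,
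\[
|\hat\sigma_0^2-\sigma_*^2|\le\kappa\so^2\sqrt{\log n}\;n^{\gamma-1/2},\qquad
|\hat\mu_0-\mu_*|\le\kappa\so\sqrt{2\gamma}\,\log(n)\,n^{\gamma-1/2}.
\]
\end{thm}

The deterministic component is governed by the function
\[
\psi(t)=\eps_n\,\mathrm{Ave}\bigl\{e^{i(\mu_j-\uo)t-(\sigma_j^2-\so^2)t^2/2}\bigr\}.
\]

\begin{thm}\label{thm:2}
Fix $\gamma,\eps_0\in(0,1/2)$, $q\ge2$, $A>0$ and $r>0$. On $\Lambda_n$ we have $|\psi'(t)|\le A\eps_0$ for all $t$. There is a constant $C=C(\gamma,A,\eps_0,\so,r)$ such that, for all large $n$ and with probability at least $1-n^{-r}$,
\begin{align*}
|\hat\sigma_0^2-\so^2|&\le C\Bigl(\frac{|\psi'(t_n)|}{\sqrt{\log n}}+\sqrt{\log n}\;n^{\gamma-1/2}\Bigr),\\
|\hat\mu_0-\uo|&\le C\Bigl(|\psi'(t_n)|+\log(n)\,n^{\gamma-1/2}\Bigr).
\end{align*}
Hence $\hat\sigma_0^2$ is uniformly consistent over $\Lambda_n$, and $\hat\mu_0$ is uniformly consistent over any subclass on which $\psi'(t_n)\to0$ uniformly.
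\end{thm}

\subsection{The constants: comparison and discussion}

Theorem \ref{thm:2} contains Theorem 2.2 of \cite{JC}, which assumes $q\ge3$ and has some algebraically small failure probability.

Theorem 2.1 of \cite{JC} has explicit constants. For $q\ge3$ set $m=\max\{3,q-1-2\gamma\}$ and $c_2=2\so^2\sqrt m$. That theorem asserts the two bounds of our Theorem \ref{thm:1} with $\kappa\so^2$ replaced by $3c_2$ and $\kappa\so$ replaced by $c_2$. Its failure probability is $\bar o(n^{-c_1})$, where
\[
c_1=\begin{cases}(q/2-1-\gamma)/2,&q<4,\\ q/2-1-\gamma,&4\le q\le4+2\gamma,\\ (q-1-2\gamma)/3,&q>4+2\gamma.\end{cases}
\]
Take $\kappa=2\sqrt m$ in Theorem \ref{thm:1}. Then $(\kappa^2-4)/8=(m-1)/2\ge m/3\ge c_1$, so our failure probability is at least as good. Our constant for the variance is $c_2$ instead of $3c_2$. Our constant for the mean is $c_2/\so$, which gives the printed bound when $\so\ge1$.

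The factor $1/\so$ corrects a slip in \cite{JC}: an error in the mean must scale like $\so$, not like $\so^2$. The next result determines exactly when the printed constant is valid.

\begin{prop}\label{prop}
Under the conditions of Theorem \ref{thm:1}, for each fixed $x>0$ and uniformly over $\Lambda_n$,
\[
P\bigl\{|\hat\mu_0-\mu_*|>x\so\sqrt{2\gamma}\,\log(n)\,n^{\gamma-1/2}\bigr\}=n^{-x^2+o(1)}.
\]
\end{prop}

Taking $x=2\so\sqrt m$ shows that the printed bound for the mean holds if $\so^2\ge c_1/(4m)$, in particular if $\so^2\ge1/12$, and is false otherwise. So Theorem 2.1 of \cite{JC} is proved here as printed in every case in which it is true. The slip does not affect their Theorem 2.2.

\subsection{Dependent data}\label{sec:dep}

Now drop independence, and let $\alpha(k)$ be the strong mixing coefficients of $X_1,\ldots,X_n$.

\begin{thm}\label{thm:dep}
Fix $\eps_0\in(0,1/2)$, $q\ge2$ and $A,B,a>0$. Consider the parameters in $\Lambda_n$ with $\max_j(|\mu_j|+\sigma_j)\le B\log^a n$. Assume one of the following:
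\begin{itemize}
\item[(i)] $\alpha(k)\le Bk^{-d}$ for some $d>1$, in which case put $\tau=0$;
\item[(ii)] $\alpha(k)=0$ for $k\ge n^\tau$, where $\tau\in(0,1)$.
\end{itemize}
Let $0<\gamma<(1-\tau)/2$. Then, with probability tending to one uniformly,
\[
|\hat\sigma_0^2-\sigma_*^2|+|\hat\mu_0-\mu_*|\le C\log^{2a+1}(n)\,n^{\gamma-(1-\tau)/2}.
\]
\end{thm}

This contains Theorems 2.3 and 2.4 of \cite{JC}. In case (i), Jin and Cai required $d>1.5$ and $\gamma<(d-1.5)/(2d+2.5)$, and they asked whether every $\gamma<1/2$ is allowed. Theorem \ref{thm:dep} shows that it is.

\section{Proofs of the main results}\label{sec:proof}

We may assume $\uo=0$ and $\so=1$. Indeed, passing to $(X_j-\uo)/\so$ multiplies frequencies by $\so$, divides $A$, $\psi'$ and the errors in the mean by $\so$, and divides the errors in the variance by $\so^2$. The search range for $\that$ and $t_n$ becomes $[0,\so\log n]$, with the original $\so$. By Jensen's inequality we may also assume $q=2$. Constants $C$, and the meaning of ``large $n$'', are uniform over $\Lambda_n$.

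Write $\varphi(t)=e^{-t^2/2}h(t)$. Then $h=1-\eps_n+\psi$ is the characteristic function of a variable $V$ drawn from the equal mixture of the laws $N(\mu_j,\sigma_j^2-1)$. We have $P(V\ne0)\le\eps_0$ and $EV^2\le\eps_0A^2$, so $E|V|\le\eps_0A$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{h}
1-2\eps_0\le|h|\le1,\qquad |h'|=|\psi'|\le\eps_0A,\qquad |h''|\le A^2,
\end{equation}
and $n^{-1}\sum_jEX_j^2=1+EV^2\le1+A^2$. The function $g=h'/h$ satisfies
\begin{equation}\label{g}
\varphi'(t)/\varphi(t)=g(t)-t,\qquad |g|\le C,\qquad |g'|\le C.
\end{equation}
Finally, set
\[
T=\sqrt{2\gamma\log n},\qquad u=\sqrt{\log n}\;n^{\gamma-1/2},\qquad D=\varphi_n-\varphi,
\]
and measure the sampling noise by
\[
\delta_k=n^\gamma\sup_{0\le t\le T+1}|D^{(k)}(t)|,\qquad k=0,1.
\]

The first lemma bounds the errors by the noise. It is deterministic, so it does not use independence.

\begin{lemma}\label{lem:det}
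For large $n$, the frequency $t_n$ exists and equals $T+O(1/T)$. If also $\delta_0\le1/2$, then $\that$ exists and
\[
\max\bigl\{T|\hat\sigma_0^2-\sigma_*^2|,\ |\hat\mu_0-\mu_*|\bigr\}\le(1+C/T)(T\delta_0+\delta_1).
\]
\end{lemma}

The second lemma bounds the noise.

\begin{lemma}\label{lem:prob}
Let $s_0=1$ and $s_1=(1+A^2)^{1/2}$. For $k=0,1$ and fixed $\kappa>2$,
\[
P\{\delta_k>\kappa s_ku\}=\bar o\bigl(n^{-(\kappa^2-4)/8}\bigr).
\]
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm:1}:}
Take $\kappa'\in(2,\kappa)$. By Lemma \ref{lem:prob}, $\delta_0\le\kappa'u$ and $\delta_1\le\kappa's_1u$ outside an event of probability $\bar o(n^{-(\kappa'^2-4)/8})$. Since $u\to0$, Lemma \ref{lem:det} then applies for large $n$. Its right side is at most $(1+C/T)\kappa'(T+s_1)u\le\kappa Tu$, which gives both bounds. As $\kappa'$ can be arbitrarily close to $\kappa$, the bounds fail with probability $\bar o(n^{-(\kappa^2-4)/8})$.\qed

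\noindent{\bf Proof of Theorem \ref{thm:2}:}
The bound on $\psi'$ is in (\ref{h}). By (\ref{logder}) and (\ref{g}), $g(t_n)=t_n(1-\sigma_*^2)+i\mu_*$. Hence
\[
\max\{t_n|\sigma_*^2-1|,\ |\mu_*|\}\le|g(t_n)|\le|\psi'(t_n)|/(1-2\eps_0).
\]
Recall that $t_n\sim T$, and add the bounds of Theorem \ref{thm:1} with $(\kappa^2-4)/8>r$.\qed

\section{Appendix}

The normalization and notation of Section \ref{sec:proof} remain in force.

\subsection{Proof of Lemma \ref{lem:det}}\label{app:det}

We first locate the two frequencies. Since $e^{T^2/2}=n^\gamma$,
\begin{equation}\label{mod}
n^\gamma|\varphi(t)|=e^{(T^2-t^2)/2}\,|h(t)|.
\end{equation}
For large $n$, the point $T+1$ lies in the search range and (\ref{mod}) is below $1/2$ there. As $\delta_0\le1/2$, both $|\varphi|$ and $|\varphi_n|$ go from $1$ at $t=0$ to less than $n^{-\gamma}$ at $t=T+1$. So $t_n$ and $\that$ exist in $(0,T+1)$.

The left side of (\ref{mod}) equals $1$ at $t_n$ and is within $\delta_0$ of $1$ at $\that$. By (\ref{h}), both points satisfy $t^2=T^2+O(1)$, so both equal $T+O(1/T)$. Between them $(\log|\varphi|)'=\re g-t\le-T/2$, and the mean value theorem gives
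\begin{equation}\label{freq}
|\that-t_n|\le\frac2T\,\bigl|\log\bigl(n^\gamma|\varphi(\that)|\bigr)\bigr|\le\frac{4\delta_0}{T}.
\end{equation}

By (\ref{logder}), the estimators are encoded in
\[
w=\frac{\varphi_n'(\that)}{\varphi_n(\that)}+\that=\that(1-\hat\sigma_0^2)+i\hat\mu_0,
\]
just as $g(t_n)=t_n(1-\sigma_*^2)+i\mu_*$. From $\varphi'=(g-t)\varphi$ we get $\varphi_n'=(g-t)\varphi_n+D'+(t-g)D$, and so
\begin{equation}\label{key}
w=g(\that)+\frac{D'(\that)+(\that-g(\that))D(\that)}{\varphi_n(\that)}.
\end{equation}
The denominator has modulus $n^{-\gamma}$. With (\ref{g}) and (\ref{freq}), this yields
\[
|w-g(t_n)|\le(T+C)\delta_0+\delta_1.
\]
The lemma now follows from (\ref{g}), (\ref{freq}) and the identities
\[
\hat\mu_0-\mu_*=\im\bigl(w-g(t_n)\bigr),\qquad
\hat\sigma_0^2-\sigma_*^2=\re\Bigl(\frac{g(t_n)-w}{\that}+g(t_n)\frac{\that-t_n}{\that\,t_n}\Bigr).
\]
\qed

\subsection{Proof of Lemma \ref{lem:prob}}\label{app:prob}

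For complex $z$ and $\zeta$,
\begin{equation}\label{cosh}
\tfrac12\bigl(\cosh|z+\zeta|+\cosh|z-\zeta|\bigr)\le\cosh|z|\,\cosh|\zeta|.
\end{equation}
To see this, write $|z\pm\zeta|^2=|z|^2+|\zeta|^2\pm v$, where $|v|\le2|z||\zeta|$. The function $y\mapsto\cosh\sqrt y$ is convex, since its power series has positive coefficients. So the left side of (\ref{cosh}) increases with $|v|$, and at $|v|=2|z||\zeta|$ it equals the right side.

Fix $k\in\{0,1\}$ and $\lambda>0$, and put $F(t)=\cosh(\lambda|D^{(k)}(t)|)$. For fixed $t$ we have $D^{(k)}(t)=\sum_j(Y_j-EY_j)$, where $Y_j=(iX_j)^ke^{itX_j}/n$. Let $\tilde Y_j$ be independent copies of the $Y_j$, so that the $\xi_j=\lambda(Y_j-\tilde Y_j)$ are independent and symmetric. Apply Jensen's inequality, then (\ref{cosh}) once for each summand, and then convexity of $\cosh$:
\[
EF(t)\le E\cosh\Bigl|\sum_j\xi_j\Bigr|\le\prod_jE\cosh|\xi_j|\le\prod_jE\cosh(2\lambda X_j^k/n).
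\]
Each $X_j^k$ is normal, with variance zero when $k=0$. Any normal variable $W$ satisfies $E\cosh W=\cosh(EW)\,e^{\mathrm{Var}(W)/2}\le e^{EW^2/2}$. Therefore
\begin{equation}\label{mgf}
EF(t)\le\exp(2\lambda^2s_k^2/n)\qquad\mbox{for all }t.
\end{equation}

To pass to the supremum, let $G$ be the event that $|X_j-\mu_j|\le\sigma_j\log n$ for all $j$. Then $P(G^c)\le2ne^{-(\log n)^2/2}$, which is smaller than every power of $n$. On $G$, since $k+1\le2$,
\[
|D^{(k+1)}|\le\frac1n\sum_j\bigl(|X_j|^{k+1}+E|X_j|^{k+1}\bigr)\le C\log^2n.
\]
The function $F$ is smooth, being a power series in $|D^{(k)}|^2$, and $|F'|\le\lambda|D^{(k+1)}|F$. So on $G$,
\[
\sup_{[0,T+1]}F\le F(0)+C\lambda\log^2(n)\int_0^{T+1}F(t)\,dt.
\]
Let $x=\kappa s_k\sqrt{\log(n)/n}$. If $\delta_k>\kappa s_ku$, the left side exceeds $e^{\lambda x}/2$. Markov's inequality and (\ref{mgf}) give
\[
P\{\delta_k>\kappa s_ku\}\le P(G^c)+2\bigl(1+C\lambda(T+1)\log^2n\bigr)e^{2\lambda^2s_k^2/n-\lambda x}.
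\]
With $\lambda=nx/(4s_k^2)$, the last term is $O(\log^3(n)\,n^{1/2-\kappa^2/8})$.\qed

\subsection{Proof of Proposition \ref{prop}}

We use Kolmogorov's exponential bounds \cite[Theorem 5.2.2]{Stout} in the following form. Let $S_n$ be a sum of independent, centered, uniformly bounded variables, with total variance $v_n$. If $y_n\to\infty$ and $y_n^2/v_n\to0$, then $\log P\{|S_n|>y_n\sqrt{v_n}\}\sim-y_n^2/2$.

Consider any sequence of parameters in $\Lambda_n$. By Lemma \ref{lem:prob}, $\delta_0+\delta_1\le Cu$ outside an event of probability $O(n^{-x^2-1})$, and we work outside that event. Between $t_n$ and $\that$ we have $|D'|\le Cun^{-\gamma}$, and $|\varphi'|\le CTn^{-\gamma}$ by (\ref{g}) and (\ref{mod}). So (\ref{freq}) gives
\[
n^\gamma|D(\that)-D(t_n)|\le Cu^2,\qquad n^\gamma|\varphi_n(\that)-\varphi(t_n)|\le Cu.
\]
Substituting these into (\ref{key}) yields
\[
\hat\mu_0-\mu_*=T\,\im\frac{D(t_n)}{\varphi(t_n)}+O(u)=Tn^{\gamma-1}\bigl(S_n+O(\sqrt n)\bigr),
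\]
where $S_n$ is the centered sum of the variables $\sin(t_nX_j-\theta)$ and $\theta=\arg\varphi(t_n)$. Since $|Ee^{itX_j}|\le e^{-t^2/2}$, each summand has variance $1/2+o(1)$, uniformly in $j$. The threshold in the proposition is $xTu=Tn^{\gamma-1}x\sqrt{n\log n}$. Kolmogorov's bounds with $y_n\sim x\sqrt{2\log n}$ complete the proof.\qed

\subsection{Proof of Theorem \ref{thm:dep}}

Davydov's inequality \cite{Davydov} states that, for $p>2$, real variables $U,W$ measurable with respect to two $\sigma$-fields with mixing coefficient $\alpha$ satisfy
\[
|\mathrm{Cov}(U,W)|\le C\alpha^{1-2/p}\|U\|_p\|W\|_p.
\]
In case (i) choose $p$ with $d(1-2/p)>1$, and in case (ii) choose any $p>2$. Then $\sum_{l\ge1}\alpha(l)^{1-2/p}\le Cn^\tau$. Also $\|X_j^k\|_p\le C\log^{2a}n$ for $k\le2$. Applying the inequality to real and imaginary parts gives
\[
E|D^{(k)}(t)|^2\le C\log^{4a}(n)\,n^{\tau-1},\qquad k=0,1,2.
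\]
Every smooth $f$ satisfies $\sup_{[0,T+1]}|f|^2\le|f(0)|^2+\int_0^{T+1}(|f|^2+|f'|^2)$. Taking $f=D$ and $f=D'$, we obtain
\[
E(\delta_0^2+\delta_1^2)\le CT\log^{4a}(n)\,n^{2\gamma+\tau-1}.
\]
By Markov's inequality, $\delta_0+\delta_1\le\log^{2a+1/2}(n)\,n^{\gamma-(1-\tau)/2}$ with probability $1-O(\log^{-1/2}n)$. This bound tends to zero, so Lemma \ref{lem:det} applies and gives the theorem.\qed

\end{document}
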